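\documentclass[11pt]{amsart}

\usepackage[textwidth=5.4in,textheight=8.2in,centering]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ztwo}{\mathbb Z_2}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\coind}{\operatorname{coind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\susp}{\operatorname{susp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\B}{\mathrm B}
\newcommand{\K}{\mathcal K}

\title[Computability of the Co-Index]{The Co-Index of a Box Complex Is Not Computable, but That of Its Suspension Is}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two standard topological lower bounds on the chromatic number of a graph \(G\)
are \(\coind(\B(G))+2\) and \(\coind(\B_0(G))+1\). Here \(\B(G)\) is the box
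complex, and \(\B_0(G)\) is equivariantly homotopy equivalent to its
suspension. We settle the computability of both bounds. The first is not
computable: for each \(n\geq 2\), no algorithm distinguishes
\(\coind(\B(G))=1\) from \(\coind(\B(G))=n\), even among \((n+2)\)-chromatic
graphs whose box complex has the integral homology of \(\Sphere^n\). The second
is computable for all graphs. More generally, for every nontrivial finite group,
the co-index of a finite free complex is not computable, but it is computable
on simply connected complexes, with no restriction on their dimension.
\end{abstract}

\maketitle

\section{Introduction}

We fix a nontrivial finite group \(Q\). By a \emph{free \(Q\)-complex} we mean a
nonempty finite simplicial complex with a simplicial \(Q\)-action that is free
on the underlying polyhedron. Equivariant maps are called \(Q\)-maps. Let
\(E_mQ\) be the join of \(m+1\) copies of \(Q\), with the diagonal action. It is
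an \(m\)-dimensional, \((m-1)\)-connected free \(Q\)-complex. The
\emph{co-index} of a free \(Q\)-complex \(\K\) is
\[
\coind(\K):=\max\{m:\text{ there is a \(Q\)-map } E_mQ\to\K\}.
\]
By Dold's theorem it is at most \(\dim\K\); see \cite[Section~6.2]{Matousek}.
For \(Q=\Ztwo\), the complex \(E_mQ\) is the antipodal sphere \(\Sphere^m\). In
this case the \emph{suspension} \(\susp(\K)\) is the join of \(\K\) with two
poles, which the involution exchanges. All graphs are finite and simple, and
have at least one edge.

The interest of the co-index in combinatorics goes back to Lov\'asz's solution
of the Kneser conjecture \cite{Lovasz}. A graph \(G\) has two box complexes,
\(\B(G)\) and \(\B_0(G)\). These are free \(\Ztwo\)-complexes built from its
complete bipartite subgraphs; see \cite{MZ,DM} for the definitions.
Csorba \cite{Csorba} proved that
\begin{equation}
\B_0(G)\simeq_{\Ztwo}\susp(\B(G)),
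\label{eq:csorba}
\end{equation}
and the Borsuk--Ulam theorem gives
\begin{equation}
\chi(G)\geq\coind(\B_0(G))+1\geq\coind(\B(G))+2.
\label{eq:bounds}
\end{equation}
Following Simonyi and Tardos \cite{ST}, one calls \(G\) \emph{topologically
\(t\)-chromatic} if the middle term of \eqref{eq:bounds} is at least \(t\), and
\emph{strongly topologically \(t\)-chromatic} if the last term is.

Can these two bounds be computed from the graph? By simplicial approximation, a
search through subdivisions finds a \(\Ztwo\)-map from \(\Sphere^m\) whenever
one exists. The difficulty is to know when to stop. Algorithmic aspects of the
bounds were studied by Simons, Tardif, and Wehlau \cite{STW} and by
Daneshpajouh and Meunier \cite{DM}. The first paper characterizes
\(\coind(\B(G))\) by homomorphisms from an infinite family of graphs. It also
gives a polynomial-time test that certifies either \(\coind(\B(G))\leq 1\) or
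\(\chi(G)\geq4\). The second shows that the connectivity of \(\B_0(G)\) is
computable \cite[Theorem~5.1]{DM}.

General algorithms in homotopy theory do not answer the question. The existence
of an equivariant map \(X\to Y\), with \(Y\) simply connected, is known to be
decidable when \(\dim X\) is at most about twice the connectivity of \(Y\)
\cite{CKV}. Beyond that range, the closely related extension problem is
undecidable even for simply connected targets \cite{CKMVW}. To our knowledge,
it was not known whether either co-index in \eqref{eq:bounds} is computable.
Our two main results decide both cases, and the answers are opposite.

\begin{theorem}\label{thm:main}
Fix an integer \(n\geq2\) and a finitely presented group \(U\). There is an
algorithm that takes a word \(w\) in the generators of \(U\) and returns a free
\(Q\)-complex \(\K_w\) with the following properties.
\begin{enumerate}
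\item There is a \(Q\)-map \(\K_w\to E_nQ\) inducing an isomorphism on integral
homology.
\item If \(w=1\) in \(U\), this map is a \(Q\)-homotopy equivalence, so
\(\coind(\K_w)=n\).
\item If \(w\neq1\) in \(U\), then \(\coind(\K_w)=1\).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:algorithm}
There is an algorithm that computes \(\coind(\K)\) for every simply connected
free \(Q\)-complex \(\K\). For \(Q=\Ztwo\), there is an algorithm that computes
\(\coind(\susp(\K))\) for every free \(\Ztwo\)-complex \(\K\).
\end{theorem}

From now on, \(U\) is a group with unsolvable word problem, which exists by the
Novikov--Boone theorem. Theorem~\ref{thm:main} then shows that the property
\(\coind(\K)\geq m\) is undecidable for each fixed \(m\geq2\). This threshold is
sharp, because \(\coind(\K)\geq1\) holds exactly when some component of \(\K\)
is \(Q\)-invariant. The theorem also rules out approximation. Let \(\varphi\) be
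any function on the nonnegative integers. No algorithm can always return a
number between \(\coind(\K)\) and \(\varphi(\coind(\K))\), as one sees by taking
\(n>\max\{1,\varphi(1)\}\).

Let now \(Q=\Ztwo\). The \emph{index} \(\ind(\K)\) is the least \(r\) admitting a
\(\Ztwo\)-map \(\K\to\Sphere^r\), and \(\K\) is \emph{tidy} if its index equals
its co-index \cite{Matousek}. Whatever the word \(w\), the suspension of
\(\K_w\) is simply connected and has the homology of \(\Sphere^{n+1}\). It is
therefore \(n\)-connected and receives a \(\Ztwo\)-map from \(\Sphere^{n+1}\).
Together with property~(1) and the Borsuk--Ulam theorem, this gives
\begin{equation}
\coind(\susp(\K_w))=n+1
\qquad\text{and}\qquad
\ind(\K_w)=n.
\label{eq:stable}
\end{equation}
Thus \(\K_w\) is tidy if and only if \(w=1\), and we obtain the following.

\begin{corollary}\label{cor:tidy}
It is undecidable whether a free \(\Ztwo\)-complex is tidy.
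\end{corollary}

For graphs, our results take the following form.

\begin{corollary}\label{cor:graphs}
The number \(\coind(\B_0(G))\) is computable from \(G\). On the other hand, fix
\(n\geq2\), and consider the graphs \(G\) for which \(\chi(G)=n+2\) and \(\B(G)\)
has the integral homology of \(\Sphere^n\). No algorithm distinguishes those
with \(\B(G)\simeq_{\Ztwo}\Sphere^n\) from those with \(\coind(\B(G))=1\).
\end{corollary}

\begin{proof}
The first statement follows from \eqref{eq:csorba} and
Theorem~\ref{thm:algorithm}.

For the second, let \(\nu\) be the involution of \(\K_w\). For \(k\geq1\), define
a graph \(G_{w,k}\) on the vertices of the \(k\)-th barycentric subdivision of
\(\K_w\) by joining \(x\) to \(y\) when \(\nu x\) and \(y\) are equal or adjacent
in that subdivision. This is Csorba's construction, and
\(\B(G_{w,k})\simeq_{\Ztwo}\K_w\) by \cite[Section~5]{Csorba}. From
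\eqref{eq:csorba}, \eqref{eq:bounds}, and \eqref{eq:stable} we get
\(\chi(G_{w,k})\geq n+2\).

Cover \(\Sphere^n\) by \(n+2\) closed sets, none containing a pair of antipodal
points. By compactness, there is \(\delta>0\) such that \(|p+p'|\geq\delta\)
whenever \(p\) and \(p'\) lie in the same set. Let \(t\colon\K_w\to\Sphere^n\) be
a \(\Ztwo\)-map. If \(k\) is large, every edge \(xy\) of \(G_{w,k}\) satisfies
\[
|t(x)+t(y)|=|t(y)-t(\nu x)|<\delta .
\]
Coloring each vertex \(x\) by a set that contains \(t(x)\) is then a proper
coloring. So we can test \(k=1,2,\dots\) until \(G_{w,k}\) is
\((n+2)\)-colorable, and output that graph. By Theorem~\ref{thm:main}, an
algorithm distinguishing the two cases would solve the word problem in \(U\).
\end{proof}

In particular, being topologically \(t\)-chromatic is decidable for every \(t\),
while being strongly topologically \(t\)-chromatic is undecidable for every
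\(t\geq4\).

Our last application involves no topology in its statement. Let
\(\mathcal M_2=\{K_2\}\), and let \(\mathcal M_{t+1}\) consist of the generalized
Mycielskians, with any number of layers, of the graphs in \(\mathcal M_t\).
Simons, Tardif, and Wehlau \cite{STW} proved that \(\coind(\B(G))+2\geq t\) if
and only if some member of \(\mathcal M_t\) admits a homomorphism to \(G\).

\begin{corollary}\label{cor:mycielski}
Fix \(t\geq4\). It is undecidable whether a given graph \(G\) receives a
homomorphism from some member of \(\mathcal M_t\). Among the graphs \(G\) that
do, the order of the smallest such member is not bounded by any computable
function of \(|V(G)|\).
\end{corollary}

\begin{proof}
The first statement is Corollary~\ref{cor:graphs} with \(n=t-2\), combined with
the characterization above. The members of \(\mathcal M_t\) of bounded order can
be listed, so a computable bound would give a decision procedure.
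\end{proof}

\section{Proof of the Undecidability Result}

The proof of Theorem~\ref{thm:main} has three parts. We first record a condition
on the fundamental group that forces the co-index to be \(1\). Next we take an
aspherical complex with the homology of \(E_nQ\), covered by the translates of
one acyclic subcomplex. Finally, we enlarge that subcomplex to an acyclic
complex which is contractible exactly when \(w=1\). Throughout, acyclic means
having the integral homology of a point.

If \(\K\) is a connected free \(Q\)-complex, the covering \(\K\to\K/Q\) gives a
surjection
\[
\omega\colon\pi_1(\K/Q)\to Q
\]
with kernel \(\pi_1(\K)\).

\begin{lemma}\label{lem:criterion}
Let \(\K\) be a connected free \(Q\)-complex. If every finite subgroup of
\(\pi_1(\K/Q)\) lies in the kernel of \(\omega\), then \(\coind(\K)=1\).
\end{lemma}

\begin{proof}
Choose images for one vertex in each orbit of \(E_1Q\), and extend
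equivariantly. Since \(\K\) is connected, the map extends over one edge in each
orbit, and then over all edges by equivariance. Hence \(\coind(\K)\geq1\).

Suppose that there is a \(Q\)-map \(E_2Q\to\K\). As \(E_2Q\) is simply connected,
the map of orbit spaces induces a homomorphism \(Q\to\pi_1(\K/Q)\) whose
composite with \(\omega\) is an isomorphism. Its image is a finite subgroup not
contained in \(\ker\omega\), which is a contradiction.
\end{proof}

We need the following form of the Kan--Thurston theorem.

\begin{theorem}[Leary {\cite[Theorem~A]{Leary}}]\label{thm:leary}
To each finite simplicial complex \(X\) one can assign a finite locally
\(\mathrm{CAT}(0)\) cube complex \(T_X\) and a map \(t_X\colon T_X\to X\) that
induces an isomorphism on homology. The assignment is functorial for injective
simplicial maps, and the maps \(t_X\) are natural. A subcomplex \(Y\subseteq X\)
gives a totally geodesic subcomplex \(T_Y\subseteq T_X\), and a union of
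subcomplexes gives the union of the corresponding subcomplexes.
\end{theorem}

The naturality of \(t_X\) is spelled out by Daneshpajouh
\cite[Lemma~2]{Daneshpajouh}, who applied the theorem to antipodal spheres to
obtain homology spheres of co-index \(1\). The complex \(T\) below is his
construction, carried out for \(Q\). We also need the subcomplex \(C\).

\begin{lemma}\label{lem:seed}
For \(n\geq2\), there are a connected free \(Q\)-complex \(T\), a \(Q\)-map
\(t\colon T\to E_nQ\) inducing an isomorphism on integral homology, and an
acyclic subcomplex \(C\subseteq T\), such that:
\begin{enumerate}
\item \(\pi_1(T/Q)\) is torsion-free;
\item \(\pi_1(C)\to\pi_1(T)\) is injective;
\item the translates \(qC\), \(q\in Q\), have a common point, and their
fundamental groups generate \(\pi_1(T)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Write \(X=E_nQ=Q*X_0\), where \(X_0=E_{n-1}Q\) is connected. Let
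\(D=\{1\}*X_0\), and put \(T=T_X\), \(t=t_X\), and \(C=T_D\). By functoriality
\(Q\) acts on \(T\), and by naturality \(t\) is equivariant. The action on \(T\)
is free because the action on \(X\) is. The complex \(C\) is acyclic because
\(D\) is a cone.

The universal cover of \(T\) is \(\mathrm{CAT}(0)\), so \(T/Q\) is a
finite-dimensional aspherical complex. This proves~(1). A local isometry
between compact connected locally \(\mathrm{CAT}(0)\) spaces is injective on
fundamental groups \cite[Proposition~II.4.14]{BH}, which proves~(2).

The cones \(qD\) cover \(X\) and contain \(X_0\). Hence the subcomplexes
\(qC=T_{qD}\) cover \(T\) and contain \(T_{X_0}\). For \(q\neq q'\), the union
\(qD\cup q'D\) is a suspension of \(X_0\), so \(H_1(qC\cup q'C)=0\). The
Mayer--Vietoris sequence shows that \(qC\cap q'C\) is connected. Now (3)
follows from van Kampen's theorem. Finally, barycentric subdivision turns all
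these cube complexes into simplicial complexes.
\end{proof}

For fixed \(Q\) and \(n\), the pair \((T,C)\) is a single finite object that can
be built into our algorithm. So we need no effective version of
Theorem~\ref{thm:leary}.

The dependence on \(w\) enters through the construction behind the Adian--Rabin
theorem, which we quote in the form given by Miller.

\begin{theorem}[Rabin; see {\cite[Lemma~3.6]{Miller}}]\label{thm:rabin}
Given a finite presentation of a group \(L\) and a word \(v\) in its generators,
one can effectively construct a finite presentation of a group \(L_v\) and a
homomorphism \(L\to L_v\) with the following properties. The image of \(v\)
normally generates \(L_v\). If \(v\neq1\) in \(L\), then \(L\to L_v\) is
injective.
\end{theorem}

The next lemma is a relative version of the argument that S.~P.~Novikov used to
show that high-dimensional spheres cannot be recognized; see \cite{VKF}. Cells
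will be attached along simplicial maps from triangulated spheres. Simplicial
mapping cones keep all the resulting complexes simplicial.

\begin{lemma}\label{lem:acyclic}
Let \(C\) be a finite acyclic simplicial complex. There is an algorithm that
takes a word \(w\) in the generators of \(U\) and returns a finite acyclic
simplicial complex \(A_w\supseteq C\) such that:
\begin{enumerate}
\item if \(w=1\), then \(A_w\) is contractible;
\item if \(w\neq1\), then \(\pi_1(C)\to\pi_1(A_w)\) is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(P=\pi_1(C)\). Since \(C\) is acyclic and \(H_2(C)\) maps onto \(H_2(P)\), we
have \(H_1(P)=H_2(P)=0\). Apply Theorem~\ref{thm:rabin} to
\[
L=P*U*\langle z\rangle
\qquad\text{and}\qquad
v=[w,z],
\]
and write \(R=L_v\). Note that \(v=1\) in \(L\) if and only if \(w=1\) in \(U\).
The group \(R\) is perfect, because it is normally generated by a commutator. It
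is trivial if \(w=1\), and \(P\to R\) is injective if \(w\neq1\).

We next compute a presentation of the universal central extension \(\widehat R\)
of \(R\). Write \(R=F/N\), where \(F\) is free on \(x_1,\dots,x_k\) and \(N\) is the
normal closure of \(r_1,\dots,r_l\). As \(R\) is perfect, a search finds
\(c_i\in[F,F]\) with \(x_ic_i\in N\) for each \(i\). In \(F/[F,N]\), the elements
\(x_ic_i\) generate a central subgroup \(Z\) that maps isomorphically onto
\(F/[F,F]\). Therefore
\[
F/[F,N]=\bigl([F,F]/[F,N]\bigr)\times Z.
\]
The first factor is \(\widehat R\), and \(H_1(\widehat R)=H_2(\widehat R)=0\); see
\cite[\S5]{Milnor}. Thus
\[
\widehat R=\bigl\langle x_1,\dots,x_k\ \big|\ x_ic_i,\ [x_i,r_j]\quad
(1\leq i\leq k,\ 1\leq j\leq l)\bigr\rangle .
\]
If \(w=1\), then \(\widehat R\) is both perfect and abelian, hence trivial.

Every central extension of \(P\) splits, since \(H_1(P)=H_2(P)=0\). So \(P\to R\)
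lifts to a homomorphism \(\lambda\colon P\to\widehat R\), which is injective if
\(w\neq1\). We can find \(\lambda\) by a search. Indeed, the conditions on the
images of the generators of \(P\) say that finitely many words are trivial in
\(\widehat R\) or in \(R\), and the trivial words of a finite presentation can be
enumerated.

Form the wedge of \(C\) and the presentation complex of \(\widehat R\). For each
generator \(p\) of \(P\), attach a \(2\)-cell along \(p\lambda(p)^{-1}\). The
resulting complex \(A'\) has fundamental group \(\widehat R\), and the inclusion
of \(C\) induces \(\lambda\). The pair \((A',C)\) has cells only in dimensions
\(1\) and \(2\), and \(\widetilde H_*(A')\cong H_*(A',C)\). Since
\(H_1(\widehat R)=0\), the reduced homology of \(A'\) is a free abelian group
concentrated in degree \(2\).

By Hopf's exact sequence
\[
\pi_2(A')\to H_2(A')\to H_2(\widehat R)=0,
\]
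all classes in \(H_2(A')\) are spherical. Enumerate finite families of
simplicial maps from triangulated \(2\)-spheres to \(A'\), until their homology
classes form a basis of \(H_2(A')\). Attach a \(3\)-cell along each map in this
family, and call the result \(A_w\). It is acyclic and has fundamental group
\(\widehat R\). This gives~(2). If \(w=1\), then \(A_w\) is also simply connected,
which gives~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(T\), \(t\), and \(C\) from Lemma~\ref{lem:seed}, and \(A_w\supseteq C\) from
Lemma~\ref{lem:acyclic}. Attach one copy of \(A_w\) to each translate of \(C\):
\[
\K_w:=\bigl(T\sqcup(Q\times A_w)\bigr)\big/\sim,
\qquad
(q,c)\sim qc\quad(c\in C).
\]
We subdivide \(T\) and \(A_w\) barycentrically before gluing. Then \(C\) is a
full subcomplex of \(A_w\), and \(\K_w\) is simplicial. The group \(Q\) acts
freely on \(T\) and permutes the copies of \(A_w\setminus C\) freely. So \(\K_w\)
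is a connected free \(Q\)-complex, and it is computed from \(w\).

Both \(A_w\) and \(C\) are acyclic, so the pair \((A_w,C)\) has trivial homology
and cohomology with all constant coefficients. As \(E_nQ\) is simply connected,
obstruction theory extends \(t|_C\) over \(A_w\). By equivariance, \(t\) extends
to a \(Q\)-map \(t_w\colon\K_w\to E_nQ\). Excision gives \(H_*(\K_w,T)=0\), so
\(t_w\) induces an isomorphism on homology. This proves~(1).

Suppose that \(w=1\). Then \(A_w\) is contractible, so \(\pi_1(\K_w)\) is the
quotient of \(\pi_1(T)\) by the normal closure of the groups \(\pi_1(qC)\). It is
trivial by Lemma~\ref{lem:seed}(3). By Whitehead's theorem, \(t_w\) is a
homotopy equivalence. Since both actions are free, it is a \(Q\)-homotopy
equivalence. This proves~(2).

Suppose that \(w\neq1\). The orbit space \(\K_w/Q\) is obtained by attaching one
copy of \(A_w\) to \(T/Q\) along the map \(C\to T\to T/Q\). This map is injective
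on fundamental groups by Lemma~\ref{lem:seed}(2), and so is \(C\to A_w\) by
Lemma~\ref{lem:acyclic}(2). Hence
\[
\pi_1(\K_w/Q)=\pi_1(T/Q)*_{\pi_1(C)}\pi_1(A_w)
\]
is an amalgamated free product. Each of its finite subgroups is conjugate into
one of the two factors \cite[Section~I.4.3]{Serre}. The first factor is
torsion-free by Lemma~\ref{lem:seed}(1). The second lies in \(\ker\omega\),
because \(A_w\to\K_w/Q\) lifts to \(\K_w\). Thus every finite subgroup lies in
\(\ker\omega\), and Lemma~\ref{lem:criterion} gives \(\coind(\K_w)=1\). This
proves~(3).
\end{proof}

\section{Proof of the Computability Result}

We build a \(Q\)-map \(E_mQ\to\K\) one skeleton at a time. The homotopy groups of
\(\K\) may be infinite, so there may be infinitely many choices at each step.
We show that only finitely many of them matter, because the cohomology of a
finite group with finitely generated coefficients is finite in positive
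degrees. Finite searches of this kind were used by Brown \cite{Brown} and
Vok\v{r}\'inek \cite{Vokrinek}, under hypotheses on the homotopy groups of the
target. Here the finiteness comes from the domain.

In this section, maps given to or produced by an algorithm are piecewise linear
(PL) with rational data. Such maps and homotopies can be enumerated. By relative
simplicial approximation, if a PL map has a continuous extension, then it has a
PL extension in each homotopy class of extensions. Equivariant maps are handled
by working on one simplex in each orbit.

The only algorithmic input from homotopy theory is the following theorem.

\begin{theorem}[Brown \cite{Brown}]\label{thm:brown}
There is an algorithm that takes a finite simply connected simplicial complex
\(X\) and an integer \(j\geq2\), and returns the isomorphism type of the finitely
generated abelian group \(\pi_j(X)\).
\end{theorem}

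We need to calculate with elements of these groups. More efficient methods are
known, but the following deduction is enough. Since the spaces are simply
connected, we ignore base points.

\begin{lemma}\label{lem:homotopy}
Given a finite simply connected complex \(X\) and \(j\geq2\), one can compute PL
maps \(a_1,\dots,a_r\colon\Sphere^j\to X\) whose classes generate \(\pi_j(X)\),
together with a finite set of defining relations. One can then express the
class of any given PL map from an oriented PL \(j\)-sphere in terms of these
generators.
\end{lemma}

\begin{proof}
Attach \((j+1)\)-cells to \(X\) along a finite family \(a_1,\dots,a_r\). The result
is simply connected, and its \(j\)-th homotopy group is
\(\pi_j(X)/\langle a_1,\dots,a_r\rangle\). By Theorem~\ref{thm:brown}, we can
therefore test whether the family generates \(\pi_j(X)\). Enumerate families
until one does.

Next enumerate the integer relations among the \(a_i\), by searching for PL
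null-homotopies of their integer combinations. At each stage, the relations
found so far define an abelian group \(\Pi\) with a surjection
\(\Pi\to\pi_j(X)\). Stop when \(\Pi\) has the isomorphism type of \(\pi_j(X)\).
This happens eventually, because the group of all relations is finitely
generated. The surjection is then an isomorphism, because finitely generated
abelian groups are Hopfian.

Finally, given a PL map, search for an integer combination of the \(a_i\) and a
PL homotopy between the two.
\end{proof}

\begin{lemma}\label{lem:search}
Given a simply connected free \(Q\)-complex \(\K\) and an integer \(m\geq0\), one
can decide whether there is a \(Q\)-map \(E_mQ\to\K\).
\end{lemma}

\begin{proof}
Such a map always exists for \(m\leq2\), so let \(m\geq3\). Put \(E=E_mQ\), and let
\(E^j\) be its \(j\)-skeleton. For \(1\leq j\leq m-1\), we compute a finite,
possibly empty, list \(\mathcal L_j\) of \(Q\)-maps \(E^j\to\K\) such that:
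\begin{enumerate}
\item[(a)] every member of \(\mathcal L_j\) extends to a \(Q\)-map on \(E^{j+1}\);
\item[(b)] every \(Q\)-map \(E^j\to\K\) that extends to a \(Q\)-map on \(E^{j+1}\) is
\(Q\)-homotopic to a member of \(\mathcal L_j\).
\end{enumerate}
This proves the lemma, since a \(Q\)-map \(E\to\K\) exists if and only if
\(\mathcal L_{m-1}\) is nonempty.

As \(\K\) is simply connected, any two \(Q\)-maps \(E^1\to\K\) are \(Q\)-homotopic,
and they all extend over \(E^2\). So \(\mathcal L_1\) can consist of any one such
map.

Let \(2\leq j\leq m-1\), and suppose that \(\mathcal L_{j-1}\) has been computed.
Put \(\pi=\pi_j(\K)\). Lemma~\ref{lem:homotopy} gives a presentation of \(\pi\)
and the action of \(Q\) on it. We can therefore compute the equivariant cochain
complex
\[
C^*=\Hom_{\Z Q}(C_*(E),\pi),
\]
which consists of finitely generated abelian groups. The complex \(E\) is free
and \((m-1)\)-connected, so its chain complex is the start of a free resolution
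of \(\Z\) through degree \(m\). Since \(j\leq m-1\), we get
\(H^j(C^*)\cong H^j(Q;\pi)\). This group is finitely generated and annihilated
by \(|Q|\). Hence
\begin{equation}
H^j(C^*)\ \text{ is finite.}
\label{eq:finite}
\end{equation}

Fix \(g\in\mathcal L_{j-1}\). By~(a), a search finds an equivariant extension
\(f\colon E^j\to\K\) of \(g\). Every equivariant extension \(h\colon E^j\to\K\) of
\(g\) has a difference cochain \(d(h,f)\in C^j\) and an obstruction cochain
\(c(h)\in C^{j+1}\). Their values are classes of explicit maps from \(j\)-spheres
to \(\K\), so Lemma~\ref{lem:homotopy} computes them. We use the following
standard facts of equivariant obstruction theory
\cite[Section~II.3]{tomDieck}, with signs chosen so that the formula in~(ii)
holds.
\begin{enumerate}
\item[(i)] Every \(\alpha\in C^j\) equals \(d(h,f)\) for some extension \(h\) of
\(g\).
\item[(ii)] We have \(c(h)=c(f)+\delta d(h,f)\), and \(h\) extends equivariantly
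over \(E^{j+1}\) if and only if \(c(h)=0\).
\item[(iii)] If \(d(h,f)-d(h',f)\in\delta C^{j-1}\), then \(h\) and \(h'\) are
\(Q\)-homotopic.
\end{enumerate}

Consider the linear equation
\begin{equation}
\delta\alpha=-c(f),\qquad\alpha\in C^j.
\label{eq:linear}
\end{equation}
Its solution set is either empty or a coset of the group of \(j\)-cocycles. By
\eqref{eq:finite}, it is a union of finitely many cosets of \(\delta C^{j-1}\).
Integer linear algebra decides whether there is a solution and produces one
representative \(\alpha\) of each of these cosets. For each representative, use
(i) to search for an extension \(h\) of \(g\) with \(d(h,f)=\alpha\). Let
\(\mathcal L_j\) consist of all the maps obtained in this way, as \(g\) runs
through \(\mathcal L_{j-1}\).

Property~(a) follows from (ii). To check~(b), let \(h\colon E^j\to\K\) be a
\(Q\)-map that extends over \(E^{j+1}\). Its restriction to \(E^{j-1}\) extends
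over \(E^j\), so it is \(Q\)-homotopic to some \(g\in\mathcal L_{j-1}\). By the
equivariant homotopy extension property, we may assume that \(h\) restricts to
\(g\) and still extends over \(E^{j+1}\). Then \(d(h,f)\) solves
\eqref{eq:linear} by (ii), and \(h\) is \(Q\)-homotopic to a member of
\(\mathcal L_j\) by (iii).
\end{proof}

The suspension of a disconnected complex is not simply connected. The last
lemma deals with this case.

\begin{lemma}\label{lem:components}
Let \(\K\) be a free \(\Ztwo\)-complex, and let \(\K_1,\dots,\K_s\) be those of its
components that the involution preserves, where \(s\geq0\). Then
\[
\coind(\susp(\K))
=\max\{1,\coind(\susp(\K_1)),\dots,\coind(\susp(\K_s))\}.
\]
\end{lemma}

\begin{proof}
The complex \(X=\susp(\K)\) is connected and contains each \(\susp(\K_i)\) as an
invariant subcomplex. This gives the inequality \(\geq\).

For the converse, let \(f\colon\Sphere^m\to X\) be a \(\Ztwo\)-map with \(m\geq2\).
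Lift it to a map \(\widetilde f\) into the universal cover \(\widetilde X\). By
uniqueness of lifts, the involution \(\nu\) of \(X\) has a lift \(\widetilde\nu\)
with \(\widetilde f(-x)=\widetilde\nu\widetilde f(x)\) for all \(x\). The deck
transformation \(\widetilde\nu^2\) fixes the image of \(\widetilde f\), so it is
the identity.

The suspensions of the components of \(\K\) are simply connected, and they meet
one another only in the two poles. So \(\widetilde X\) is a union of copies of
these suspensions, glued at lifts of the poles. Form the bipartite graph whose
vertices are the copies and the lifted poles, with edges given by incidence. It
is a tree, because \(\widetilde X\) is simply connected.

The involution \(\widetilde\nu\) acts on this tree and preserves the two classes
of vertices, so it fixes a vertex. It cannot fix a lifted pole, since \(\nu\)
exchanges the poles. Hence it preserves a copy \(Y\), which projects
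equivariantly and homeomorphically onto some \(\susp(\K_i)\). Collapse each
branch of \(\widetilde X\) outside \(Y\) to the pole of \(Y\) at which it is
attached. This is an equivariant retraction \(\widetilde X\to Y\). Composing it
with \(\widetilde f\) gives a \(\Ztwo\)-map \(\Sphere^m\to\susp(\K_i)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
If \(\K\) is simply connected, apply Lemma~\ref{lem:search} for
\(m=0,\dots,\dim\K\), and return the largest \(m\) for which a \(Q\)-map exists.
If \(\K\) is an arbitrary free \(\Ztwo\)-complex, list its invariant components.
Their suspensions are simply connected, so their co-indices can be computed by
the first part. Lemma~\ref{lem:components} then gives \(\coind(\susp(\K))\).
\end{proof}

\end{document}
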